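\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\base}{{\Omega^\prime}}
\newcommand{\bdd}{\mathrm{b}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\nl}{\mathcal N}
\newcommand{\F}{\mathscr F}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\D}{\mathscr D}
\newcommand{\Hs}{\mathscr H}
\newcommand{\form}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\,\cdot\,}

\begin{document}

\title[A short proof of a center manifold theorem]{A short proof of the center
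manifold theorem without a phase space for quasilinear elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the center manifold theorem of Chen, Walsh, and Wheeler
for quasilinear elliptic equations with nonlinear boundary conditions on an
infinite cylinder. The original argument rests on Amick and Turner's theory of
superposition operators and fixed points in weighted H\"older spaces. Ours uses
the Lax--Milgram lemma, the local Schauder estimate, and the contraction
principle.

The nonlinearity is multiplied by a cutoff that sees only the parameter and the
value and axial derivative of the unknown along one line. A single linear
estimate then controls the full H\"older norm wherever this cutoff is nonzero.
The same construction gives the Taylor expansion of the reduction and shows that
reduction commutes with linearization.
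\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Near a critical parameter value, the small bounded solutions of an elliptic
problem on an infinite cylinder are governed by an ODE. The purpose of this paper
is to prove a general theorem of this kind by elementary means. Let $n \ge 2$ and
$\alpha \in (0,1)$, let $\base \subset \R^{n-1}$ be a bounded connected
$C^{2+\alpha}$ domain containing $0$, and write points of
$\Omega := \R \times \base$ as $(x,y)$. We study
\begin{equation}\label{pde}
  \left\{\begin{aligned}
    \nabla \cdot \A(y,u,\nabla u,\lambda) + \B(y,u,\nabla u,\lambda) &= 0
      && \text{in } \Omega,\\
    \G(y,u,\nabla u,\lambda) &= 0 && \text{on } \partial\Omega,
  \end{aligned}\right.
\end{equation}
where $\lambda \in \R$ is a parameter. The functions $\A,\B,\G$ are of class
$C^{M+4}$ for a fixed integer $M \ge 2$, and we regard them as extended with this
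regularity to all $y \in \R^{n-1}$. Ellipticity and obliqueness will be needed
only at $(u,\lambda) = (0,0)$, where they are part of \eqref{form of L} below.

The classical route to a reduced ODE, due to Kirchg\"assner \cite{kirchgassner}
and Mielke \cite{mielke}, is to rewrite the problem as an evolution equation in
$x$; see \cite{haragus,vi}. Faye and Scheel \cite{fs} showed, for semilinear
nonlocal equations, that one can do without a phase space. They parameterize
entire solutions by the kernel of the linearized operator and obtain the ODE from
the action of translations. Chen, Walsh, and Wheeler \cite{cww} proved a theorem
of this type for \eqref{pde} in H\"older spaces, and used it to construct fronts
in elasticity, population dynamics, and hydrodynamics. It is also an ingredient
of their global bifurcation theory for fronts \cite{cww2}.

The main obstacle in such results is the truncation of the nonlinearity.
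Truncating pointwise values works in spaces of continuous functions, as in Cannon
and Scheel \cite{cannon}, but it does not control norms that involve derivatives
or difference quotients. In $H^1$, Faye and Scheel \cite{fs2} resolve this with a
cutoff built from local norms, which relies on the smoothness of a Hilbert norm.
H\"older norms are not smooth. The proof in \cite{cww} therefore splits $u$
spectrally, recasts \eqref{pde} as an integro-differential system with three
components, and appeals to the extensive theory of Amick and Turner \cite{at} for
the existence and smoothness of a fixed point. A change of variables then brings
the resulting manifold into the form of Faye and Scheel. We are not aware of
another proof.

Our argument avoids all of these steps. Write $L$ for the linearized operator and
\[
  \gamma u(x) := \big(u(x,0),\, u_x(x,0)\big).
\]
A slowly growing function $u$ is determined by $Lu$ and $\gamma u(0)$, with an
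estimate. By translating that estimate, we see that \emph{if $Lu$ is bounded,
then the $C^{2+\alpha}$ norm of $u$ near any cross section is controlled by the
two numbers $\gamma u(x)$ on that cross section}. It is thus enough to multiply
the nonlinearity by a cutoff $\chi(\gamma u,\lambda)$. Since $\gamma u$ is of
class $C^{1+\alpha}$, this is an admissible multiplier both in the interior and
on the boundary. After a rescaling, every derivative of the truncated
nonlinearity is small. The Picard iterates then converge, and the chain rule
bounds their derivatives with respect to $\gamma u(0)$ and $\lambda$.

Several of the ingredients are borrowed. The use of the bordered operator
$u \mapsto (Lu,\gamma u(0))$ and of translations comes from \cite{fs,cww}.
Cutting off only the center variables, while keeping the others bounded a priori,
is familiar from the phase space theory \cite{mielke,vi,haragus}. Proving
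smoothness through uniform bounds on iterates goes back to Lanford \cite{lanford}
and Henry \cite{henry}, and allowing higher derivatives to grow faster in $x$ is
as in Vanderbauwhede and van Gils \cite{vvg}. The weighted energy estimate in
Section~\ref{linear section} is of Agmon's type \cite{agmon}. Our contribution is
to obtain the a priori bound from the bordered operator itself. This lets these
devices act directly on \eqref{pde}, with no splitting of the nonlinear problem.

\subsection*{Notation}
For $s \in \R$, we call $S_s := (s-1,s+1) \times \base$ a \emph{slab}. For a
function $u$ on $\Omega$, and for a pair $h = (h_1,h_2)$ of functions on $\Omega$
and $\partial\Omega$, put
\[
  [u]_s := \|u\|_{C^{2+\alpha}(\overline{S_s})}, \qquad
  [h]_s := \|h_1\|_{C^{\alpha}(\overline{S_s})}
         + \|h_2\|_{C^{1+\alpha}([s-1,s+1] \times \partial\base)}.
\]
For $\eta \ge 0$, let $\X_\eta$ and $\Y_\eta$ be the Banach spaces of those $u$
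and $h$, respectively, for which
\[
  \|\ph\|_\eta := \sup_{s \in \R} e^{-\eta|s|} [\ph]_s
\]
is finite. When $\eta = 0$ we use the subscript $\bdd$. Up to equivalence of
norms, $\X_\eta$ and $\X_\bdd$ are the spaces
$C^{2+\alpha}_\eta(\overline\Omega)$ and $C^{2+\alpha}_\bdd(\overline\Omega)$ of
\cite{cww}. The outward unit normal to $\Omega$ is denoted by $N$.

\subsection{Statement of results}

Abbreviate \eqref{pde} as $\F(u,\lambda) = 0$, where
$\F \colon \X_\bdd \times \R \to \Y_\bdd$. There are three hypotheses, all taken
from \cite{cww}. The first is that
\begin{equation}\label{trivial}
  \F(0,\lambda) = 0 \qquad \text{for all } \lambda \in \R.
\end{equation}
The second is that $L := \F_u(0,0)$ is elliptic and formally self-adjoint with a
co-normal boundary condition. As in \cite[(2.1)]{cww}, this means that
\begin{equation}\label{form of L}
  Lu = \Big( \nabla \cdot (a \nabla u) + cu,\
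       (-N \cdot a \nabla u + gu)\big|_{\partial\Omega} \Big),
  \qquad a = \begin{pmatrix} 1 & 0 \\ 0 & a' \end{pmatrix}.
\end{equation}
The coefficients depend only on $y$, with $a', g \in C^{1+\alpha}$ and
$c \in C^\alpha$, and $a'$ is symmetric and positive definite. (The coefficient
$b$ of \cite{cww} has been absorbed into $c$ and $g$. Matrices $a$ without this
block form are treated in Section~\ref{extensions section}.)

Restricting $L$ to functions of $y$ gives a self-adjoint eigenvalue problem on
$\base$, with eigenvalues $\nu_0 > \nu_1 > \cdots$. The third hypothesis is that
\begin{equation}\label{critical}
  \nu_0 = 0 \text{ is a simple eigenvalue.}
\end{equation}
The corresponding eigenfunction $\varphi_0 \in C^{2+\alpha}(\overline\base)$ is
the principal one, so it has no zeros in $\overline\base$ by the maximum
principle and the Hopf lemma. We normalize it by $\varphi_0(0) = 1$.

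The following is \cite[Theorem~1.1]{cww}, where it is stated for
$\mu < \sqrt{|\nu_1|/2}$.

\begin{theorem}[Center manifold reduction]\label{reduction theorem}
  Assume \eqref{trivial}--\eqref{critical} and let $\mu > 0$. There are
  neighborhoods $U \subset \X_\bdd \times \R$ and $V \subset \R^3$ of the origin
  and a map $\Psi = \Psi(A,B,\lambda)$ in $C^{M+1}(\R^3,\X_\mu)$, with
  \begin{equation}\label{flatness}
    \Psi(0,0,\lambda) = 0 \text{ for all } \lambda, \qquad
    \Psi_A(0,0,0) = \Psi_B(0,0,0) = 0,
  \end{equation}
  that have the following properties.
  \begin{enumerate}[label=\rm(\alph*)]
  \item If $(u,\lambda) \in U$ solves \eqref{pde}, then $v := u(\ph,0)$ solves
    \begin{equation}\label{ode}
      v'' = f(v,v',\lambda), \qquad
      f(A,B,\lambda) := \frac{d^2}{dx^2}\Big|_{x=0} \Psi(A,B,\lambda)(x,0),
    \end{equation}
    and $f \in C^{M+1}(\R^3)$.
  \item If $v \colon \R \to \R$ solves \eqref{ode} and
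    $(v(x),v'(x),\lambda) \in V$ for all $x$, then there is a solution
    $(u,\lambda) \in U$ of \eqref{pde} with $u(\ph,0) = v$. For all
    $x,\tau \in \R$ it satisfies
    \begin{equation}\label{representation}
      u(x+\tau,y) = \big(v(x) + v'(x)\tau\big)\varphi_0(y)
        + \Psi(v(x),v'(x),\lambda)(\tau,y).
    \end{equation}
  \end{enumerate}
\end{theorem}

\begin{remark}
  In the 2019 preprint version of \cite{cww}, the derivatives in \eqref{flatness}
  are said to vanish at $(0,0,\lambda)$ for every $\lambda$. This has to be read
  at $\lambda = 0$, as the expansions and examples in that paper confirm. Indeed,
  $\Delta u + \lambda u = 0$ with Neumann conditions has the solutions
  $A\cos(\sqrt\lambda\, x)$ for $\lambda > 0$. Part (a) then forces
  $f(A,0,\lambda) = -\lambda A$ for small $A$ and $\lambda > 0$, and hence
  $\Psi_A(0,0,\lambda) \ne 0$.
\end{remark}

The two companion results \cite[Theorems~1.3 and 1.6]{cww} follow from our
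construction in a few lines each. The first says that $\Psi$ can be computed by
matching powers.

\begin{theorem}[Reduced equation]\label{expansion theorem}
  Let $0 < \mu < \sqrt{|\nu_1|}$. Then, in $\X_\mu$,
  \[
    \Psi = P + O\big((|A|+|B|)(|A|+|B|+|\lambda|)^M\big), \qquad
    P := \sum_{\substack{2 \le i+j+k \le M \\ i+j \ge 1}}
         \Psi_{ijk} A^i B^j \lambda^k.
  \]
  The coefficients $\Psi_{ijk} \in \X_\mu$ are uniquely determined by two
  conditions:
  \begin{enumerate}[label=\rm(\roman*)]
  \item $\gamma\Psi_{ijk}(0) = 0$;
  \item on each slab, the derivatives of
    $\F\big((A+Bx)\varphi_0 + P,\lambda\big)$ with respect to $(A,B,\lambda)$
    vanish at the origin up to order $M$.
  \end{enumerate}
\end{theorem}

The second says that the linearized PDE reduces to the linearized ODE.

\begin{theorem}[Linearization and reduction]\label{linearization theorem}
  Let $u$ and $v$ be as in Theorem~\ref{reduction theorem}{\rm(b)}. If
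  $\dot u \in \X_\bdd$ and $\F_u(u,\lambda)\dot u = 0$, then
  $\dot v := \dot u(\ph,0)$ solves
  \[
    \dot v'' = f_A(v,v',\lambda)\,\dot v + f_B(v,v',\lambda)\,\dot v'.
  \]
\end{theorem}

\subsection{Plan of the article}
Section~\ref{linear section} inverts the bordered linear operator. In
Section~\ref{truncation section} we truncate the nonlinearity, and in
Section~\ref{fixed point section} we solve the truncated problem. The three
theorems are deduced in Section~\ref{proof section}.
Section~\ref{extensions section}, on which nothing else depends, removes the
block structure from \eqref{form of L}.

\section{Construction of the center manifold}

\subsection{Linear theory}\label{linear section}

We begin by recalling the local Schauder estimate for the co-normal problem. Let
$\sigma = \sigma(y) \in C^{1+\alpha}(\overline\base)$ be a symmetric positive
definite $n \times n$ matrix, and let $h \in \Y_\eta$. A function $w$ that is
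$H^1$ on every slab is a weak solution of
\begin{equation}\label{neumann}
  \nabla \cdot (\sigma\nabla w) = h_1 \text{ in } \Omega, \qquad
  -N \cdot \sigma\nabla w = h_2 \text{ on } \partial\Omega
\end{equation}
if $\form(w,\phi) = -\langle h,\phi\rangle$ for all $\phi \in H^1(\Omega)$ with
bounded support, where
\[
  \form(w,\phi) := \int_\Omega \sigma\nabla w \cdot \nabla\phi, \qquad
  \langle h,\phi\rangle := \int_\Omega h_1\phi + \int_{\partial\Omega} h_2\phi.
\]
Every weak solution is a classical solution of class $C^{2+\alpha}$ up to the
boundary, and
\begin{equation}\label{schauder}
  [w]_s \le C\Big( \|w\|_{H^1((s-2,s+2) \times \base)}
        + \sup_{|t-s| \le 1} [h]_t \Big);
\end{equation}
see \cite[Chapter~3]{troianiello} and \cite[Section~6.7]{gt}. By translation
invariance, $C$ does not depend on $s$.

Set $\kappa := \sqrt{|\nu_1|}$.

\begin{proposition}[Bordered operator]\label{linear proposition}
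  For $0 < \eta < \kappa$, the map $u \mapsto (Lu,\gamma u(0))$ is an isomorphism
  from $\X_\eta$ onto $\Y_\eta \times \R^2$. The kernel of $L$ in $\X_\eta$
  consists of the functions $(A+Bx)\varphi_0$.
\end{proposition}

\begin{proof}
  Put $u = \varphi_0 w$ and $\sigma := \varphi_0^2 a$. Since $L\varphi_0 = 0$,
  the product rule shows that $\varphi_0 Lu = h$ is exactly \eqref{neumann}.
  Multiplication by $\varphi_0$ is an isomorphism of $\X_\eta$ and of $\Y_\eta$,
  so we may work with \eqref{neumann}.

  Call $z$ \emph{mean-free} if $\int_\base \sigma_{11} z \,dy = 0$ for almost
  every $x$. Each $w$ splits uniquely as $v(x) + z$ with $z$ mean-free, and so
  does each test function. The two parts are orthogonal:
  \begin{equation}\label{orthogonality}
    \form(v,z) = \int_\R v'(x) \int_\base \sigma_{11} z_x \,dy\,dx = 0
  \end{equation}
  whenever one of them has bounded support. Hence the weak form of
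  \eqref{neumann} decouples into
  \begin{align}
    v'' \int_\base \sigma_{11}\,dy
      &= \int_\base h_1\,dy + \int_{\partial\base} h_2\,dS,
      \label{v equation}\\
    \form(z,\zeta) &= -\langle h,\zeta\rangle \quad
      \text{for all mean-free $\zeta \in H^1(\Omega)$ with bounded support.}
      \label{z equation}
  \end{align}
  The solution of \eqref{v equation} with $v(0) = v'(0) = 0$ satisfies
  $|v| + |v'| \le Ce^{\eta|x|}\|h\|_\eta$.

  To solve \eqref{z equation}, let $\Hs$ be the space of mean-free functions in
  $H^1(\Omega)$. The variational characterization of $\nu_1$, applied on each
  cross section, gives the Poincar\'e inequality
  \begin{equation}\label{poincare}
    \form(Z,Z) \ge \kappa^2 \int_\Omega \sigma_{11} Z^2
    \qquad \text{for } Z \in \Hs.
  \end{equation}
  In particular, $\form$ is coercive on $\Hs$. Fix $\delta \in (\eta,\kappa)$,
  and for $s \in \R$ let $\rho_s(x) := e^{-\delta|x-s|}$. The bilinear form
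  $(Z,\zeta) \mapsto \form(Z/\rho_s,\rho_s\zeta)$ is bounded and coercive on
  $\Hs$, uniformly in $s$, because
  \[
    \form(Z/\rho_s,\rho_s Z)
      = \form(Z,Z) - \delta^2 \int_\Omega \sigma_{11} Z^2
      \ge (1 - \delta^2/\kappa^2)\,\form(Z,Z).
  \]
  The trace theorem and $\eta < \delta$ give
  $|\langle h,\rho_s\zeta\rangle| \le Ce^{\eta|s|}\|h\|_\eta\|\zeta\|_{H^1}$.
  Functions with bounded support are dense in $\Hs$, so the Lax--Milgram lemma
  shows that \eqref{z equation} has exactly one solution $z$ with
  $\rho_s z \in \Hs$, and that
  \[
    \|\rho_s z\|_{H^1(\Omega)} \le Ce^{\eta|s|}\|h\|_\eta.
  \]
  The condition $\rho_s z \in \Hs$ does not depend on $s$, and so neither does
  $z$. Now \eqref{schauder} gives $w = v + z \in \X_\eta$. Thus
  $L \colon \X_\eta \to \Y_\eta$ is onto.

  If $w = v + z \in \X_\eta$ solves \eqref{neumann} with $h = 0$, then
  $\rho_0 z \in \Hs$. Hence $z = 0$ by uniqueness, and $v'' = 0$. The kernel of
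  $L$ therefore consists of the functions $u = (A+Bx)\varphi_0$, for which
  $\gamma u(0) = (A,B)$. So the bordered operator is a bounded bijection, and its
  inverse is bounded by the open mapping theorem.
\end{proof}

We write $K(h,A,B)$ for the solution of $Lu = h$, $\gamma u(0) = (A,B)$. Because
the spaces $\X_\eta$ increase with $\eta$, it does not depend on which admissible
weight is used. For the same reason, it suffices to prove the theorems when
$\mu < \kappa$. From now on we fix such a $\mu$ and set
\[
  m := M+2, \qquad \eta := \frac{\mu}{m+1}.
\]
Then $K$ is bounded for each of the weights $\eta, 2\eta, \ldots, m\eta, \mu$.

\subsection{Truncation of the nonlinear term}\label{truncation section}

The operator $\F$ is local, so on each slab it is a map between ordinary H\"older
spaces on a bounded domain. Its derivatives will always be understood in this
sense. The following standard fact shows that they exist.

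\begin{lemma}[Composition]\label{composition lemma}
  Let $S$ be a slab and $H \in C^{m+2}(\R^d)$. Then $w \mapsto H \circ w$ is a
  $C^m$ map from $C^{1+\alpha}(\overline S,\R^d)$ to
  $C^{1+\alpha}(\overline S)$, and its derivatives of order at most $m$ are
  bounded on bounded sets.
\end{lemma}

\begin{proof}
  If $H$ is a polynomial, this holds because $C^{1+\alpha}(\overline S)$ is a
  Banach algebra, and the $k$-th derivative is $(D^kH) \circ w$. For any
  $Q \in C^2(\R^d)$, the chain rule gives
  $\|Q \circ w\|_{C^{1+\alpha}} \le C_R\|Q\|_{C^2(\overline{B_R})}$ when
  $\|w\|_{C^{1+\alpha}} \le R$. So if we approximate $H$ by polynomials in
  $C^{m+2}(\overline{B_R})$, the corresponding maps and their first $m$
  derivatives converge uniformly for $\|w\|_{C^{1+\alpha}} \le R$.
\end{proof}

Taking $w = (y,u,\nabla u,\lambda)$, and recalling that $m+2 = M+4$, we find that
$\F$ is $C^m$ on each slab, with derivatives bounded on bounded sets. For
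$0 < \eps \le 1$, let
\[
  \F^\eps(u,\lambda) := \eps^{-1}\F(\eps u,\eps\lambda).
\]
It is enough to prove the theorems for one $\F^\eps$, since we can then replace
$U$, $V$, $\Psi$ by $\eps U$, $\eps V$, $\eps\Psi(\ph/\eps)$. By \eqref{trivial},
the full derivative of $\F$ at the origin is $(u,\lambda) \mapsto Lu$. Taylor's
theorem therefore shows that, on each slab,
\begin{equation}\label{smallness}
  Lu - \F^\eps(u,\lambda) \text{ and its first $m$ derivatives are $O(\eps)$ on
  bounded sets.}
\end{equation}

Fix $\chi \in C_c^\infty(\R^3)$ with $\chi = 1$ on the unit ball, and define
\[
  \nl(u,\lambda) := \chi\big(\gamma u(x),\lambda\big)
                    \big(Lu - \F^\eps(u,\lambda)\big).
\]
This operator is local in $x$ and commutes with translations. By
Lemma~\ref{composition lemma}, the first factor is a $C^m$ function of
$(u,\lambda)$ with values in $C^{1+\alpha}$. Hence $\nl$ is $C^m$ on each slab,
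and
\begin{equation}\label{N flat}
  \nl(0,\lambda) = 0, \qquad D\nl(0,0) = 0.
\end{equation}
We will only evaluate $\nl$ on the convex, translation invariant set
\[
  \D := \{u \in \X_\eta : \|Lu\|_\bdd \le 1\}.
\]
Below, $C$ denotes constants that depend only on $\F$, $\Omega$, $M$, $\mu$, and
$\chi$. The next lemma is the key to the proof.

\begin{lemma}[Truncation]\label{truncation lemma}
  Let $u \in \D$ and $\lambda, s \in \R$. On the slab $S_s$, the derivatives
  $D^k\nl(u,\lambda)$ have norm at most $C\eps$ for $0 \le k \le m$.
\end{lemma}

\begin{proof}
  By translation we may assume that $s = 0$. If the compact set
  $\{(\gamma u(x),\lambda) : |x| \le 1\}$ does not meet the support of $\chi$,
  then on $S_0$ the map $\nl$ vanishes in a neighborhood of $(u,\lambda)$, and
  there is nothing to prove. Otherwise $|\gamma u(x_0)| + |\lambda| \le C$ for
  some $x_0 \in [-1,1]$. Applying Proposition~\ref{linear proposition} to
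  $u(x_0 + \ph,\ph)$ gives
  \[
    [u]_0 \le e^\eta\|u(x_0 + \ph,\ph)\|_\eta
          \le C\big(\|Lu\|_\bdd + |\gamma u(x_0)|\big) \le C.
  \]
  So $(u,\lambda)$ lies in a fixed bounded set, and the claim follows from
  \eqref{smallness} and the product rule.
\end{proof}

\subsection{The fixed point and its regularity}\label{fixed point section}

\begin{proposition}[Truncated problem]\label{fixed point proposition}
  Let $\eps$ be sufficiently small. For every $\xi = (A,B,\lambda) \in \R^3$
  there is exactly one $u = u^\xi \in \D$ such that
  \begin{equation}\label{truncated}
    Lu = \nl(u,\lambda), \qquad \gamma u(0) = (A,B).
  \end{equation}
  The map $\xi \mapsto u^\xi$ belongs to $C^{M+1}(\R^3,\X_\mu)$.
\end{proposition}

\begin{proof}
  \emph{Existence and uniqueness.} Setting $h = Lu$, we see that solutions of
  \eqref{truncated} in $\D$ correspond to fixed points of
  \[
    T_\xi h := \nl\big(K(h,A,B),\lambda\big)
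  \]
  in the closed unit ball of $\Y_\bdd$. This ball is a closed subset of
  $\Y_\eta$. For $h,\tilde h$ in it, Lemma~\ref{truncation lemma} and the mean
  value inequality on the convex set $\D$ give
  \[
    \|T_\xi h\|_\bdd \le C\eps, \qquad
    \|T_\xi h - T_\xi\tilde h\|_\eta
      \le C\eps\|K(h - \tilde h,0,0)\|_\eta \le C\eps\|h - \tilde h\|_\eta.
  \]
  If $C\eps \le 1/2$, there is thus a unique fixed point $h(\xi)$. The iterates
  $h^0 := 0$, $h^{j+1}(\xi) := T_\xi h^j(\xi)$ satisfy
  \begin{equation}\label{convergence}
    \|h^j(\xi) - h(\xi)\|_\eta \le 2^{-j} \qquad \text{for all } \xi \in \R^3.
  \end{equation}

  \emph{Bounds on the iterates.} We claim that each $h^j$ belongs to
  $C^m(\R^3,\Y_\mu)$, and that
  \begin{equation}\label{iterate bounds}
    [\partial_\xi^\beta h^j]_s \le e^{|\beta|\eta|s|}
    \qquad \text{for all } |\beta| \le m,\ s \in \R,\ \xi \in \R^3.
  \end{equation}
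  This is clear for $j = 0$. Suppose that it holds for some $j$. Then
  $u^j := K(h^j,A,B)$ takes values in $\D$ and belongs to $C^m(\R^3,\X_\mu)$,
  with $\partial_\xi^\beta u^j = K\partial_\xi^\beta(h^j,A,B)$.
  Proposition~\ref{linear proposition} with the weight $|\beta|\eta$ yields
  \[
    [\partial_\xi^\beta u^j]_s \le Ce^{|\beta|\eta|s|}
    \qquad \text{for } 1 \le |\beta| \le m.
  \]
  On each slab, $h^{j+1} = \nl(u^j,\lambda)$ is a $C^m$ function of $\xi$. By the
  chain rule, $\partial_\xi^\beta h^{j+1}$ is a sum of boundedly many terms
  \[
    D^k\nl(u^j,\lambda)\big(\partial_\xi^{\beta_1}(u^j,\lambda),\ldots,
       \partial_\xi^{\beta_k}(u^j,\lambda)\big),
    \qquad \beta_1 + \cdots + \beta_k = \beta, \quad \beta_i \ne 0.
  \]
  Lemma~\ref{truncation lemma} therefore gives
  $[\partial_\xi^\beta h^{j+1}]_s \le C\eps e^{|\beta|\eta|s|}$, with $C$
  independent of $j$. For small $\eps$, this is \eqref{iterate bounds} for $j+1$.

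  To finish the induction, take $\theta \in C_c^\infty(\R)$ equal to $1$ near
  $0$. The product $\theta(x/R)h^{j+1}$ involves only finitely many slabs, so it
  belongs to $C^m(\R^3,\Y_\mu)$. Since $m\eta < \mu$, the bounds just proved show
  that $\theta(x/R)\partial_\xi^\beta h^{j+1} \to \partial_\xi^\beta h^{j+1}$ in
  $\Y_\mu$ as $R \to \infty$, uniformly in $\xi$, for $|\beta| \le m$. Hence
  $h^{j+1} \in C^m(\R^3,\Y_\mu)$.

  \emph{Passage to the limit.} For $\phi \in C^2(\R^3,\Y_\mu)$ and $t > 0$,
  Taylor's formula gives
  \[
    \sup_\xi\|\partial_{\xi_i}\phi\|_\mu
      \le \frac2t \sup_\xi\|\phi\|_\mu
        + t\sup_\xi\|\partial_{\xi_i}^2\phi\|_\mu.
  \]
  Apply this to $\phi = \partial_\xi^\beta(h^j - h^\ell)$ for
  $|\beta| = 0,1,\ldots,m-2$ in turn. By \eqref{iterate bounds} the last term is
  at most $2t$. Starting from \eqref{convergence}, we conclude that the
  derivatives of $h^j$ of order at most $m-1 = M+1$ are uniformly Cauchy in
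  $\Y_\mu$. Thus $h \in C^{M+1}(\R^3,\Y_\mu)$, and $u^\xi = K(h(\xi),A,B)$ has
  the stated regularity.
\end{proof}

\subsection{Proof of main results}\label{proof section}

Fix $\eps$ so small that Proposition~\ref{fixed point proposition} applies and
the constant $C\eps$ in \eqref{linearized uniqueness} below is less than $1$. We
now write $\F$ for $\F^\eps$.

\begin{proof}[Proof of Theorem~\ref{reduction theorem}]
  Define
  \[
    \Psi(\xi) := u^\xi - (A+Bx)\varphi_0.
  \]
  Then $\Psi \in C^{M+1}(\R^3,\X_\mu)$, and $f(\xi) = u^\xi_{xx}(0,0)$ is of
  class $C^{M+1}$. By \eqref{N flat} and uniqueness, $u^{(0,0,\lambda)} = 0$.
  Differentiating \eqref{truncated} at $\xi = 0$ and using \eqref{N flat} again,
  we find that $\partial_A u^\xi = K(0,1,0) = \varphi_0$ and
  $\partial_B u^\xi = K(0,0,1) = x\varphi_0$ there. This proves \eqref{flatness}.

  Every translate of $u^\xi$ lies in $\D$ and solves $Lu = \nl(u,\lambda)$. So,
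  by uniqueness, the function $v := u^\xi(\ph,0)$ satisfies
  \begin{equation}\label{flow}
    u^\xi(x+\tau,y) = u^{(v(x),v'(x),\lambda)}(\tau,y)
    \qquad \text{for all } x,\tau \in \R.
  \end{equation}
  This is \eqref{representation} for $u^\xi$. Differentiating twice in $\tau$ at
  $(\tau,y) = (0,0)$ shows that $v$ solves \eqref{ode}, with
  $(v(0),v'(0)) = (A,B)$.

  It remains to remove the cutoff. Choose $r > 0$ so small that every
  $(u,\lambda)$ in
  \[
    U := \{(u,\lambda) \in \X_\bdd \times \R : \|u\|_\bdd + |\lambda| < r\}
  \]
  has $u \in \D$ and $\sup_x|(\gamma u(x),\lambda)| < 1$. On $U$ the cutoff
  equals $1$, so \eqref{pde} is equivalent to $Lu = \nl(u,\lambda)$. A solution
  of \eqref{pde} in $U$ therefore equals $u^\xi$ with
  $\xi = (\gamma u(0),\lambda)$, and (a) follows.

  For (b), let
  \[
    V := \{\xi \in \R^3 : [u^\xi]_0 + |\lambda| < r/2\},
  \]
  which is open and contains the origin. Given $v$ as in (b), let $u := u^\xi$
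  with $\xi = (v(0),v'(0),\lambda)$. Then $u(\ph,0)$ and $v$ solve the same
  initial value problem for \eqref{ode}, so they coincide. By \eqref{flow},
  $[u]_x + |\lambda| < r/2$ for every $x$. Hence $(u,\lambda)$ lies in $U$ and
  solves \eqref{pde}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expansion theorem}]
  Let $P$ be the Taylor polynomial of $\Psi$ of degree $M$. It has the stated
  form by \eqref{flatness}. The remainder vanishes when $A = B = 0$ and its
  gradient is $O(|\xi|^M)$, which gives the error bound. Condition (i) holds
  because $\gamma\Psi(\xi)(0) = 0$ for all $\xi$. On a fixed slab, $u^\xi$ is
  small when $\xi$ is small. The cutoff then equals $1$ there, so
  $\F(u^\xi,\lambda) = 0$ on that slab, and (ii) follows. Finally, (ii) expresses
  $L\Psi_{ijk}$ in terms of coefficients of lower total order. Uniqueness thus
  follows by induction from (i) and Proposition~\ref{linear proposition}.
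\end{proof}

\begin{proof}[Proof of Theorem~\ref{linearization theorem}]
  We have $u = u^\xi$ with $\xi = (v(0),v'(0),\lambda)$. The cutoff equals $1$
  near the values of $(\gamma u,\lambda)$, so
  $L\dot u = \nl_u(u,\lambda)\dot u$. Differentiating \eqref{truncated} shows
  that
  \[
    w := \dot v(0)\,\partial_A u^\xi + \dot v'(0)\,\partial_B u^\xi \in \X_\mu
  \]
  solves the same equation, with $\gamma w(0) = \gamma\dot u(0)$. By
  Proposition~\ref{linear proposition} and Lemma~\ref{truncation lemma},
  \begin{equation}\label{linearized uniqueness}
    \|\dot u - w\|_\mu \le C\eps\|\dot u - w\|_\mu,
  \end{equation}
  and so $\dot u = w$. Evaluating $\partial_x^2$ at the origin gives the asserted
  equation at $x = 0$. Translating $u$ and $\dot u$ gives it at every $x$.
\end{proof}

\subsection{Extensions}\label{extensions section}

Formal self-adjointness by itself allows the matrix $a(y) \in C^{1+\alpha}$ in
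\eqref{form of L} to be any symmetric positive definite matrix. Its block form
was used only in \eqref{orthogonality} and to identify the constant in
\eqref{poincare}. We can restore \eqref{orthogonality} in general by passing to a
harmonic coordinate, as in homogenization theory.

Let $\sigma = \varphi_0^2 a$ as before, and let
$\psi \in C^{2+\alpha}(\overline\base)$ be the solution of the Neumann problem
\[
  \int_\base \sigma(e_1 + \nabla\psi) \cdot \nabla\phi \,dy = 0
  \quad \text{for all } \phi \in H^1(\base), \qquad \psi(0) = 0,
\]
where $e_1$ is the unit vector along the axis. The shear
$(x,y) \mapsto (x + \psi(y),y)$ preserves the spaces $\X_\eta$ and $\Y_\eta$, as
well as the measures on $\Omega$ and $\partial\Omega$, and it fixes the line
$y = 0$ pointwise. It transforms \eqref{neumann} into a problem of the same form
with the matrix $\tilde\sigma = J\sigma J^T \in C^{1+\alpha}$, where $J = J(y)$
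is its Jacobian matrix. The equation for $\psi$ says that
$\int_\base \tilde\sigma e_1 \cdot \nabla\phi\,dy = 0$ whenever $\phi$ depends
only on $y$. Consequently
$\int_\base \tilde\sigma e_1 \cdot \nabla z\,dy
 = \int_\base \tilde\sigma_{11} z_x\,dy$ for every $z$, and
\eqref{orthogonality} holds for $\tilde\sigma$. The usual Poincar\'e inequality
on $\base$ gives \eqref{poincare} with some $\kappa > 0$.

Proposition~\ref{linear proposition} therefore remains true for this $\kappa$,
except that the kernel now consists of the functions
$(A + B(x+\psi))\varphi_0$. Sections~\ref{truncation section} and
\ref{fixed point section} apply verbatim. Theorem~\ref{reduction theorem} follows
as before, the only change being that $\Psi_B(0,0,0) = \psi\varphi_0$ in
\eqref{flatness}. If $a_{1j} = 0$ for $j \ge 2$, then $\psi = 0$ and there is no
change at all.

\end{document}
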